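\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Controllability for 2D water waves over any bottom]{Controllability for 2D water waves: a short proof for every bottom topography}
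\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that small periodic gravity-capillary water waves over a variable bottom can be controlled exactly, in any time, by a pressure acting on any open part of the surface. Haus and Pasquali proved this for an open and dense set of regular bottoms. The present proof applies to every Lipschitz bottom that stays below the surface. One commutator identity shows that the operator to be inverted is a multiple of the identity, up to a compact term and a small term. At the rest state this operator is injective, by unique continuation for harmonic functions. A contraction argument then gives the theorem. We need no reduction to constant coefficients, Ingham inequality, semiclassical measure, perturbation of eigenvalues or Nash--Moser theorem.
\end{abstract}

\maketitle

\tableofcontents

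\section{Introduction}\label{sec:intro}

Control theory for water waves began with linear models \cite{RR,Reid}. For the full two-dimensional equations with surface tension and a flat bottom, local exact controllability by a localized pressure is due to Alazard, Baldi and Han-Kwan \cite{ABH}. They conjugate the paralinearized equation to one with constant coefficients, and prove observability through Ingham inequalities with perturbed phases. Zhu \cite{Zhu} treated all dimensions, using semiclassical defect measures instead. Both proofs construct the control in $L^2$ by duality, and then need further arguments for its Sobolev regularity and for its dependence on the coefficients. For other quasi-linear dispersive equations see \cite{BFH,IN,WY}.

Variable bottoms were recently considered by Haus and Pasquali \cite{HP}. They follow the reductions of \cite{ABH} and conclude with a Nash--Moser theorem. Their Ingham inequalities require the low eigenvalues of the linearized problem to be simple. They achieve this by perturbing the bottom, so their theorem holds for an open and dense set of topographies.

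\medskip

Here we give a simpler proof of their theorem, which also removes the restriction on the bottom. After paralinearization the system has the form $u_t=\cA u+(0,P)+f$, where $P$ is the pressure and $f$ is a quadratic remainder. The proof rests on three observations.

First, we look for the control in the form $(0,P)=\cB v$, where $\cB$ is a fixed localizing operator and $v$ solves $v_t=\cA v$. We use the equation itself, not its adjoint. If $S(t)$ is the propagator, the problem is then to invert
\[
\Gamma=\int_0^T S(t)^{-1}\cB S(t)\di t,
\]
and we do this directly in the Sobolev space of the data. The regularity of the control is automatic. Its stability follows from the same linear estimate, applied to differences.

Second, there is an explicit operator $Q$ of order $-1/2$ such that $\cB=\Id+[\cA_0,Q]$ modulo operators of order $-1/2$, where $\cA_0$ is the linearization at rest. This identity survives small perturbations of the coefficients. Integrating it in time shows that $\Gamma$ is close in norm to its value $\Gamma_0$ at rest, although the propagators need not be close in norm. It also shows that $\Gamma_0-T\,\Id$ is compact.

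Third, if $\Gamma_0$ had a kernel, there would be a linear eigenmode whose velocity field vanishes on a piece of the surface. This is impossible, whatever the bottom and whatever the multiplicity of the eigenvalue.

\medskip

Several ingredients are adapted from earlier work. The operator $\Gamma_0$ is the Gramian of Lions' Hilbert uniqueness method \cite{Lions}. The idea of viewing such a Gramian as an elliptic operator, by averaging along the flow, is due to Dehman and Lebeau \cite{DL} for the wave equation; see also \cite{LL}. The operator $Q$ plays the role of the multiplier used for stabilization by Alazard \cite{Ala} and by Ding and Zhao \cite{DZ}. The reduction to an eigenmode is the compactness--uniqueness argument of Bardos, Lebeau and Rauch \cite{BLR}, which Zhu \cite{Zhu} applied at the rest state over a flat bottom. The paralinearization through Alinhac's good unknown, and the weight in the energy estimate, come from \cite{AM,ABZ}; see also \cite{AD}. We reprove what we need of it, because we use the smooth dependence of the remainder on the unknowns (compare \cite{SY} for capillary jets). Finally, as in \cite{ABH,Zhu}, the nonlinear step is Kato's classical scheme: a bound in a high norm and a contraction in a lower one.

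\medskip

\emph{Structure of the paper.} The results are stated in Sec.~\ref{sec:main}. Secs.~\ref{sec:DNO} and \ref{sec:para} contain the paralinearization and the energy estimate. The control argument is in Sec.~\ref{sec:control}, and Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:proof}. Sec.~\ref{sec:vort} gives the changes needed for constant vorticity. Appendix~\ref{sec:app} proves the rules (P1)--(P6) for paraproducts. Apart from these we use only textbook facts on Sobolev spaces, the Laplacian and functional analysis.

\subsection{The model}\label{subsec:model}

Let $\T=\R/2\pi\mathbb{Z}$ and $g,\kappa,h>0$. The fluid occupies
\[
D_{\eta,\beta}=\{(x,y)\in\T\times\R:\ -h+\beta(x)<y<\eta(x)\}.
\]
Given $\psi$, let $\varphi\in H^1(D_{\eta,\beta})$ be the variational solution of
\[
\Delta\varphi=0\ \text{ in }D_{\eta,\beta},\qquad \varphi|_{y=\eta}=\psi,\qquad \partial_n\varphi|_{y=-h+\beta}=0.
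\]
The Dirichlet--Neumann operator is $G(\eta,\beta)\psi=(\varphi_y-\eta_x\varphi_x)|_{y=\eta}$. By Green's formula it is symmetric, its values have zero mean, and $\int_\T\psi\,G(\eta,\beta)\psi=\int|\nabla\varphi|^2$. With an external pressure $P$, irrotational waves obey
\begin{equation}\label{eq:WW}
\left\{
\begin{aligned}
\eta_t&=G(\eta,\beta)\psi,\\
\psi_t&=-\frac{\psi_x^2}{2}+\frac{(G(\eta,\beta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}-g\eta+\kappa\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x+P.
\end{aligned}
\right.
\end{equation}
We abbreviate this as $U_t=\cX(U)+(0,P)$, where $U=(\eta,\psi)$.

\subsection{Notation}

We write $H^\sigma=H^\sigma(\T)$, and $H^\sigma_0$ for its subspace of functions with zero mean. The phase space is the real Hilbert space
\[
X^\sigma=H_0^{\sigma+1/2}\times H^\sigma,\qquad\text{with norm }\|\cdot\|_\sigma .
\]
Let $D=-\ii\partial_x$ and $\langle D\rangle=(1+D^2)^{1/2}$. The multipliers $|D|^\mu$ ($\mu\in\R$) and $\partial_x^{-1}$ vanish on constants. We denote by $\Pi_0$ the mean and by $\Pi_+$ the projection on strictly positive frequencies. The paraproduct $T_a$ and the remainder $R(a,b)=ab-T_ab-T_ba$ are defined in Appendix~\ref{sec:app}.

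A scalar operator has \emph{order} $m$ if it is bounded from $H^\sigma$ to $H^{\sigma-m}$ for every $\sigma$. For a $2\times2$ matrix of operators, order refers to the scale $X^\sigma$. An operator has order $m$ and \emph{size} $\delta$ if each of these norms is at most $C_\sigma\delta$. We write $O(\delta)$ for an operator of order $0$ and size $\delta$. Constants may depend on $T$, on the control region, on the bottom, on the physical parameters and on the Sobolev indices.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T>0$ and $s\ge9$, and let $\Omega\subset\T$ be open and non-empty. Let $\beta$ be a Lipschitz function on $\T$ such that, for some $h_0>0$,
\begin{equation}\label{eq:depth}
-h+\beta(x)\le-2h_0\qquad\text{for all }x\in\T.
\end{equation}
There is $\epsilon_0>0$ with the following property. Given $U_0,U_f\in X^s$ with $\|U_0\|_s\le\epsilon_0$ and $\|U_f\|_s\le\epsilon_0$, one can find
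\[
P\in C([0,T];H^s),\qquad \supp P(t,\cdot)\subset\Omega\quad\text{for all }t\in[0,T],
\]
such that \eqref{eq:WW} has exactly one solution $U\in C([0,T];X^s)$ with $U(0)=U_0$, and this solution satisfies $U(T)=U_f$.
\end{theorem}

\begin{remark}
The main theorem of Haus and Pasquali \cite[Theorem 1]{HP} is this statement for $s$ large and for $\beta$ satisfying \eqref{eq:depth} in an open and dense subset $\mathcal G$ of a ball of $H^{s+1/2}$. Theorem~\ref{thm:main} shows that $\mathcal G$ can be taken to be the whole ball. We have not tried to lower the index $9$.
\end{remark}

Waves with constant vorticity $\gamma$ over a flat bottom are governed by \eqref{eq:WW} with $\beta=0$ and with
\begin{equation}\label{eq:vort}
\gamma\,\big(\eta\eta_x,\ \eta\psi_x+\partial_x^{-1}G(\eta,0)\psi\big)
\end{equation}
added to the right-hand side; see \cite[Sec.~1.2]{HP}. The same proof gives the following by-product.

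\begin{theorem}\label{thm:vort}
For every $\gamma\in\R$, Theorem~\ref{thm:main} holds for the system with constant vorticity $\gamma$ and $\beta=0$.
\end{theorem}

\begin{remark}
Our threshold $\epsilon_0$ may depend on $s$, as it may in \cite[Theorem 1]{HP}. The second theorem of \cite{HP}, on constant vorticity, is stated with a threshold independent of $s$. We do not claim that uniformity in Theorem~\ref{thm:vort}.
\end{remark}

\section{The Dirichlet--Neumann operator}\label{sec:DNO}

Fix $\beta$ as in Theorem~\ref{thm:main}, let $\sigma\ge6$, and write $G_0=G(0,\beta)$. We call a quantity \emph{regular in} a Banach space $Y$ if it is a $C^\infty$ function of $(U,P)$, defined near the origin of $X^\sigma\times H^\sigma$, with values in $Y$. (In this section nothing depends on $P$.) We write $f\equiv_m f'$ if $f-f'$ is regular in $H^m$. Bounded multilinear operations preserve regularity, and so does the inversion of invertible operators.

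\subsection{Straightening the surface}

Let $\Sigma=\T\times(-h_0,0)$. The following lemma contains all the estimates that involve the bottom.

\begin{lemma}\label{lem:ell}
\emph{(i)} The operator $G_0-|D|$ has order $-m$ for every $m$.

\emph{(ii)} The function $\tilde\varphi(x,z)=\varphi(x,z+\eta(x))$ is regular in $H^5(\Sigma)$.
\end{lemma}

\begin{proof}
(i) For $\eta=0$ we have $(\partial_y+|D|)(\partial_y-|D|)\varphi=0$ in $-2h_0<y<0$. Hence
\[
(G_0-|D|)\psi=e^{-h_0|D|}\big[(\partial_y-|D|)\varphi\big]_{y=-h_0}.
\]
By interior estimates the bracket is bounded in $L^2$ by $C\|\psi\|_{H^{1/2}}$. So $G_0-|D|$ maps $H^{1/2}$ to $H^m$ for every $m$. By symmetry it maps $H^{-m}$ to $H^{-1/2}$, and (i) follows by interpolation.

(ii) Take a smooth function $\zeta(z)$ equal to $1$ on $[-h_0,0]$ and supported in $z>-3h_0/2$. For small $\eta$, the map $(x,z)\mapsto(x,z+\zeta(z)\eta(x))$ is a diffeomorphism from $D_{0,\beta}$ onto $D_{\eta,\beta}$. Let $J$ be its Jacobian matrix and $E_\eta=I-(\det J)J^{-1}J^{-\top}$. This matrix is regular in $C^4$, is supported in $z>-3h_0/2$, and vanishes for $\eta=0$. The pull-back of $\varphi$, which extends $\tilde\varphi$, is characterized by
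\begin{equation}\label{eq:var}
\tilde\varphi|_{z=0}=\psi,\qquad \int\nabla\tilde\varphi\cdot\nabla w=\int \mathbf f\cdot\nabla w\quad\text{for all }w\in H^1(D_{0,\beta})\text{ with }w|_{z=0}=0,
\end{equation}
where $\mathbf f=E_\eta\nabla\tilde\varphi$.

Let $\mathcal H$ be the space of functions in $H^1(D_{0,\beta})$ whose restriction to $z>-3h_0/2$ is in $H^5$. For given $(\psi,\mathbf f)\in H^{9/2}\times H^4(D_{0,\beta})^2$, problem \eqref{eq:var} has a bounded solution operator $\mathcal E$ with values in $\mathcal H$. This follows from the Lax--Milgram lemma and from local regularity for the Laplacian in $-2h_0<z\le0$, up to the flat Dirichlet boundary. For small $\eta$, the equation $\tilde\varphi=\mathcal E(\psi,E_\eta\nabla\tilde\varphi)$ is solved in $\mathcal H$ by a Neumann series, whose sum is regular.
\end{proof}

\subsection{Paralinearization}

Let $V=\varphi_x|_{y=\eta}$ and $B=\varphi_y|_{y=\eta}$, so that
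\begin{equation}\label{eq:BV}
\psi_x=V+B\eta_x,\qquad G(\eta,\beta)\psi=B-V\eta_x .
\end{equation}
By Lemma~\ref{lem:ell}, $V$ and $B$ are regular in $H^3$. Hence Alinhac's good unknown
\[
\omega=\psi-T_B\eta
\]
is regular in $H^\sigma$. We now apply the method of \cite{AM} to the Cauchy--Riemann equation. Since this equation is of first order, no factorization is needed.

\begin{proposition}\label{prop:DN}
For $\sigma\ge6$,
\begin{equation}\label{eq:DN}
G(\eta,\beta)\psi\equiv_{\sigma+1/2}G_0\omega-T_V\eta_x .
\end{equation}
Moreover $G(\eta,\beta)\psi$, $B$ and $V$ are regular in $H^{\sigma-1}$.
\end{proposition}

\begin{proof}
Since $G(\eta,\beta)\psi$ has zero mean, $\varphi$ has a periodic harmonic conjugate $\theta$. On $\Sigma$ set $F(x,z)=(\varphi+\ii\theta)(x,z+\eta(x))$, normalized by $\int_\Sigma\operatorname{Im}F=0$. The Cauchy--Riemann equations give
\begin{equation}\label{eq:CR}
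F_z=\tilde\varphi_z+\ii(\tilde\varphi_x-\eta_x\tilde\varphi_z),\qquad (\partial_x+\ii\partial_z)F=\eta_xF_z .
\end{equation}
In particular $F$ is regular in $H^5(\Sigma)$.

Put $W=F-T_{F_z}\eta$, which is regular in $H^1(\Sigma)$. The second equation in \eqref{eq:CR} and its $z$-derivative give
\[
(\partial_x+\ii\partial_z)W=\eta_xF_z-T_{F_z}\eta_x-T_{\eta_xF_{zz}}\eta,\qquad W_z=F_z-T_{F_{zz}}\eta .
\]
Therefore
\[
(\partial_x+\ii\partial_z-T_{\eta_x}\partial_z)W=f,\qquad f:=R(F_z,\eta_x)+(T_{\eta_x}T_{F_{zz}}-T_{\eta_xF_{zz}})\eta .
\]
Since $F_z$ and $F_{zz}$ are regular in $L^2_zH^3$, (P2) and (P4) show that $f$ is regular in $L^2_zH^{\sigma+1}$. Paraproducts commute with $\Pi_+$, and $\partial_x\Pi_+=\ii|D|\Pi_+$. So $W_0=\Pi_+W$ solves the parabolic equation
\[
\cL_\eta W_0=-\ii\Pi_+f,\qquad \cL_\eta:=(1+\ii T_{\eta_x})\partial_z+|D| .
\]

Let $\cY^m$ be the space of functions $w=\Pi_+w$ on $\Sigma$ with $w\in L^2_zH^{m+1}$, $w_z\in L^2_zH^m$ and $w|_{z=-h_0}=0$. Working with one Fourier mode at a time, we see that $\partial_z+|D|$ is an isomorphism from $\cY^m$ onto $\Pi_+L^2_zH^m$, and that the trace at $z=0$ maps $\cY^m$ to $H^{m+1/2}$. By (P1), $\cL_\eta$ is also such an isomorphism when $\eta$ is small, depending on $m$. For $n\ge1$, the function $W_n=(1+z/h_0)^nW_0$ belongs to $\cY^0$ and satisfies
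\[
\cL_\eta W_n=-\ii(1+z/h_0)^n\,\Pi_+f+\frac n{h_0}(1+\ii T_{\eta_x})W_{n-1}.
\]
By induction, and by uniqueness in $\cY^0$, $W_n$ is regular in $\cY^{\min(n,\sigma+1)}$. After finitely many steps we find that $W_0|_{z=0}=W_n|_{z=0}$ is regular in $H^{\sigma+3/2}$.

At $z=0$ we have $F_z=B+\ii V$ and $\partial_x\operatorname{Im}F=-G(\eta,\beta)\psi$. Thus $W|_{z=0}=\omega+\ii\vartheta$, where $\vartheta$ is real and $-\vartheta_x=G(\eta,\beta)\psi+\partial_xT_V\eta$. A real function $w$ with zero mean equals $2\operatorname{Re}\Pi_+w$. Hence
\[
G(\eta,\beta)\psi+\partial_xT_V\eta-|D|\omega=-\vartheta_x-|D|\omega=-2\operatorname{Re}\big(|D|W_0|_{z=0}\big)\equiv_{\sigma+1/2}0 .
\]
This proves \eqref{eq:DN}, because $T_{V_x}\eta$ and $(G_0-|D|)\omega$ are regular in $H^{\sigma+1/2}$. The last assertion follows from \eqref{eq:DN}, by solving \eqref{eq:BV} for $B$ and $V$.
\end{proof}

\section{Paralinearization of the water waves system}\label{sec:para}

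For real functions $V$ and $a$, set $\ell_a=-\kappa\partial_xT_a\partial_x=\kappa|D|T_a|D|$ and
\begin{equation}\label{eq:A}
\cA=\cD_a-T_V\partial_x+\cZ,\qquad
\cD_a=\begin{pmatrix}0&|D|\\-\ell_a&0\end{pmatrix},\qquad
\cZ=\begin{pmatrix}0&G_0-|D|\\-g&0\end{pmatrix}.
\end{equation}
The operator $\cA$ has order $3/2$, and $\cZ$ is a fixed operator of order $0$. For $(V,a)=(0,1)$ we obtain the linearization of \eqref{eq:WW} at rest,
\[
\cA_0(\eta,\psi)=(G_0\psi,\ \kappa\eta_{xx}-g\eta).
\]

\subsection{The equation for the good unknown}

Let $\Theta(U)=(\eta,\omega)$. For each $\sigma\ge6$ this map is regular in $X^\sigma$, with $\Theta(0)=0$ and $\mathrm d\Theta(0)=\Id$. So it is a diffeomorphism near the origin of $X^\sigma$. For $u=\Theta(U)$, we denote by $\cA[u]$ the operator \eqref{eq:A} with $V$ as in \eqref{eq:BV} and $a=(1+\eta_x^2)^{-3/2}$.

\begin{proposition}\label{prop:para}
There is a map $\cR(u,P)$ with the following properties, for every $\sigma\ge15/2$. It is $C^\infty$ from a neighbourhood of the origin in $X^\sigma\times H^\sigma$ to $X^\sigma$, and $\cR(0)=0$, $\mathrm d\cR(0)=0$. A continuous curve $(U,P)$ in a small neighbourhood of the origin of $X^\sigma\times H^\sigma$ solves \eqref{eq:WW} if and only if $u=\Theta(U)$ solves
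\begin{equation}\label{eq:para}
u_t=\cA[u]u+(0,P)+\cR(u,P).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:DN}, $(\dot\eta,\dot\psi):=\cX(U)+(0,P)$ is regular in $X^{\sigma-3/2}$. Since $\sigma-3/2\ge6$, the results of Sec.~\ref{sec:DNO} also apply at that level. We may therefore define
\[
(\dot\eta,\dot\omega)=\mathrm d\Theta(U)(\dot\eta,\dot\psi),\qquad \cR(u,P)=(\dot\eta,\dot\omega)-\cA[u]u-(0,P).
\]
Solutions of either equation are $C^1$ in time with values in $X^{\sigma-3/2}$, so the equivalence is the chain rule in that space. As a map into $X^{\sigma-3/2}$, $\cR$ vanishes at the origin together with its differential, because $\mathrm d\cX(0)=\cA_0$. It remains to show that $\cR$ is regular in $X^\sigma$. For its first component this is \eqref{eq:DN}.

For the second, we have $\dot\omega=\dot\psi-T_B\dot\eta-T_{\dot B}\eta$, where $\dot B=\mathrm dB(U)(\dot\eta,\dot\psi)$ is regular in $H^3$. Hence $T_{\dot B}\eta\equiv_\sigma0$. By \eqref{eq:BV}, and by (P5) applied to $\Phi(p)=p/\sqrt{1+p^2}$,
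\[
\dot\psi\equiv_\sigma N-g\eta-\ell_a\eta+P,\qquad N:=\tfrac12B^2-\tfrac12V^2-BV\eta_x .
\]
Also $\dot\eta=B-V\eta_x$ and $\omega_x=V+T_{\eta_x}B+R(B,\eta_x)-T_{B_x}\eta$. The functions $B,V,\eta_x$ are regular in $H^{\sigma-1}$, so (P2) and (P4) give
\begin{align*}
N&\equiv_\sigma T_BB-T_{B\eta_x}V-T_{BV}\eta_x-T_VV-T_{V\eta_x}B,\\
T_B\dot\eta&\equiv_\sigma T_BB-T_{B\eta_x}V-T_{BV}\eta_x,\\
T_V\omega_x&\equiv_\sigma T_VV+T_{V\eta_x}B .
\end{align*}
Therefore $\dot\omega\equiv_\sigma-T_V\omega_x-g\eta-\ell_a\eta+P$, as required.
\end{proof}

\subsection{The energy estimate}

Let $0\le\delta\le1/4$. We say that real coefficients $V,a\in C([0,T];H^4)$ are \emph{$\delta$-small} if, for all $t,t'$,
\[
\|V(t)\|_{H^4}+\|a(t)-1\|_{H^4}\le\delta,\qquad \|a(t)-a(t')\|_{H^1}\le\delta|t-t'| .
\]
Then $1/2\le a\le3/2$. Until the end of Sec.~\ref{sec:control}, $\cA$ is the operator \eqref{eq:A} with such coefficients, and constants do not depend on them.

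\begin{lemma}\label{lem:energy}
Let $\sigma\in\R$, $\tau\in[0,T]$, $u_\tau\in X^\sigma$ and $f\in L^1(0,T;X^\sigma)$. The problem $u_t=\cA u+f$, $u(\tau)=u_\tau$, has a unique solution $u\in C([0,T];X^\sigma)$, and
\begin{equation}\label{eq:energy}
\sup_t\|u(t)\|_\sigma\le C\big(\|u_\tau\|_\sigma+\|f\|_{L^1X^\sigma}\big).
\end{equation}
The same holds, with the same constant, on subintervals of $[0,T]$.
\end{lemma}

\begin{proof}
First let $u=(\eta,\omega)$ be a solution in $C([0,T];X^{\sigma+3/2})$. Set $Y=|D|^{\sigma+1/2}\eta$, $Z=|D|^\sigma\omega$ and
\[
E=\int_\T\big(\kappa a^{r+1}Y^2+a^rZ^2\big)\di x+(\Pi_0\omega)^2,\qquad\text{where }\tfrac32(r+1)=\sigma+1 .
\]
Then $E$ is comparable to $\|u\|_\sigma^2$. The contribution of $\cD_a$ to $E'$ is
\[
2\kappa\int_\T Z\,\Big(|D|^{3/2}a^{r+1}-a^r|D|^{\sigma+1}T_a|D|^{1/2-\sigma}\Big)Y\di x .
\]
By (P4), we may replace the multiplications by $a^{r+1}$ and $a^r$ by paraproducts, up to operators bounded on $L^2$. By (P2), (P3) and the choice of $r$, each of the two operators in parentheses then equals
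\[
\big(T_{a^{r+1}}+(\sigma+1)T_{a^ra_x}\partial_x^{-1}\big)|D|^{3/2},
\]
again up to an operator bounded on $L^2$. So this contribution is at most $CE$ in absolute value.

The same bound holds for the transport term. Indeed, $|D|^\mu T_V\partial_x|D|^{-\mu}-V\partial_x$ is bounded on $L^2$ by (P3) and (P4), and $2\int wVYY_x=-\int(wV)_xY^2$ for a weight $w$; likewise for $Z$. The terms coming from $\cZ$, $a_t$ and $f$ are estimated directly. Thus $|E'|\le C(E+E^{1/2}\|f\|_\sigma)$, which gives \eqref{eq:energy}. Uniqueness in $C([0,T];X^\sigma)$ follows from this estimate at the level $\sigma-3/2$.

For existence on $[\tau,T]$, take smooth data and add $\nu u_{xx}$, $0<\nu\le1$, to the right-hand side. Since $\cA$ has order less than $2$, Duhamel's formula for the heat equation yields a solution that is continuous in every $X^\sigma$. Estimate \eqref{eq:energy} holds uniformly in $\nu$, because $2\int wYY_{xx}\le\int w_{xx}Y^2$ for $w\ge0$. Ascoli's theorem gives a solution as $\nu\to0$. On $[0,\tau]$ use $-\nu$ instead. General data are handled by density and \eqref{eq:energy}.
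\end{proof}

Let $S(t,\tau)$ be the propagator of $\cA$, and $S_0(t,\tau)$ that of $\cA_0$. By (P1), $\cA-\cA_0$ has order $3/2$ and size $\delta$. By \eqref{eq:energy}, the same is true of $S(t,\tau)-S_0(t,\tau)$. This difference also has order $0$ and size $1$. By interpolation, uniformly in $t$ and $\tau$,
\begin{equation}\label{eq:SS0}
S(t,\tau)-S_0(t,\tau)\quad\text{has order $1/2$ and size $\delta^{1/3}$.}
\end{equation}
We write $S(t)=S(t,0)$, so that $S(t)^{-1}=S(0,t)$, and similarly for $S_0$.

\section{Controllability of the linear system}\label{sec:control}

Fix a real function $\chi\in C_c^\infty(\Omega)$ with $\Pi_0(\chi^2)=2$. Define
\[
\tilde G=G_0+\Pi_0,\qquad \cC=\chi\langle D\rangle^{-1}\chi\,\tilde G,\qquad \cB=\diag(0,\cC).
\]
The values of $\cC$ are supported in $\Omega$. By Lemma~\ref{lem:ell}(i), (P3) and (P4), $\cC-\chi^2$ has order $-1$. We use $\cC$ rather than $\chi^2$ because it makes $\cB$ non-negative for the conserved form \eqref{eq:form} below. Let
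\[
\Gamma=\int_0^TS(t)^{-1}\cB S(t)\di t,\qquad \Gamma_0=\int_0^TS_0(t)^{-1}\cB S_0(t)\di t .
\]
Integrals of operators are taken in the strong sense.

\subsection{A commutator identity}

\begin{lemma}\label{lem:gram}
The operator $\Gamma_0-T\,\Id$ has order $-1/2$, and $\Gamma-\Gamma_0=O(\delta^{1/3})$.
\end{lemma}

\begin{proof}
Since $\chi^2-2$ has zero mean, there is a smooth periodic function $b$ with $-3\kappa b_x=\chi^2-2$. Set
\[
M=T_b\,\partial_x|D|^{-3},\qquad
Q_a=\begin{pmatrix}0&|D|M\\-|D|^{-1}-M\ell_a&0\end{pmatrix},
\]
and let $Q$ be the value of $Q_a$ for $a=1$. The scalar operator $M$ has order $-2$, so $Q_a$ has order $-1/2$. Multiplying the matrices, we find that on $X^\sigma$
\begin{equation}\label{eq:comm}
[\cD_a,Q_a]=\diag\big(-1,\ 1-\Pi_0+[M,\ell_a|D|]\big).
\end{equation}

For $a=1$ we have $\ell_1|D|=\kappa|D|^3$. By (P3) and (P4), $[M,\kappa|D|^3]$ equals $-3\kappa b_x=\chi^2-2$ modulo order $-1$. Hence $[\cD_1,Q]=\cB-\Id$ modulo order $-1$. Since $[\cZ,Q]$ has order $-1/2$, we obtain
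\begin{equation}\label{eq:K}
[\cA_0,Q]=\cB-\Id-K,
\end{equation}
where $K$ is a fixed operator of order $-1/2$.

For $\delta$-small coefficients, $Q_a-Q$ and $\partial_tQ_a$ are $O(\delta)$ by (P1). Moreover, by \eqref{eq:comm},
\[
[\cA,Q_a]-[\cA_0,Q]=\diag\big(0,\ \kappa[M,|D|T_{a-1}|D|^2]\big)-[T_V\partial_x,Q_a]+[\cZ,Q_a-Q].
\]
By (P6), applied entry by entry, the first two terms have orders $0$ and $-1/2$, and size $\delta$. The third is also $O(\delta)$. Together with \eqref{eq:K}, this gives
\[
\partial_tQ_a-[\cA,Q_a]=\Id+K-\cB+O(\delta).
\]
If $v_t=\cA v$, then $(Q_av)_t=\cA Q_av+(\partial_tQ_a-[\cA,Q_a])v$. Duhamel's formula for $Q_av$ therefore yields
\begin{equation}\label{eq:Gamma}
\Gamma=T\,\Id+Q-S(T)^{-1}QS(T)+\int_0^TS(t)^{-1}KS(t)\di t+O(\delta).
\end{equation}
The case $\delta=0$ is the first assertion. For the second, subtract the two versions of \eqref{eq:Gamma}. For $J=Q$ or $J=K$, both of order $-1/2$, \eqref{eq:SS0} gives
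\[
S^{-1}JS-S_0^{-1}JS_0=(S^{-1}-S_0^{-1})JS+S_0^{-1}J(S-S_0)=O(\delta^{1/3}).\qedhere
\]
\end{proof}

\subsection{Unique continuation}

\begin{lemma}\label{lem:UC}
For every $\sigma\in\R$, the operator $\Gamma_0$ is invertible on $X^\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gram}, $\Gamma_0-T\,\Id$ gains half a derivative and is compact. So the kernel $\cN$ of $\Gamma_0$ is finite-dimensional and consists of smooth functions. By the Fredholm alternative it suffices to show that $\cN=\{0\}$.

Consider the symmetric bilinear form
\begin{equation}\label{eq:form}
\big\langle(\eta,\psi),(\eta',\psi')\big\rangle=\int_\T\big(g\eta\eta'+\kappa\eta_x\eta'_x+\psi\,\tilde G\psi'\big)\di x .
\end{equation}
For smooth $v=(\eta,\psi)$ with $\Pi_0\eta=0$ we have $\langle\cA_0v,v\rangle=0$, so $S_0(t)$ preserves this form. If $\psi(t)$ denotes the second component of $S_0(t)v$, it follows that
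\[
\langle\Gamma_0v,v\rangle=\int_0^T\langle\cB S_0(t)v,S_0(t)v\rangle\di t=\int_0^T\!\!\int_\T\big|\langle D\rangle^{-1/2}\chi\,\tilde G\psi(t)\big|^2\di x\di t .
\]
Hence a smooth $v$ lies in $\cN$ if and only if $\chi\tilde G\psi(t)=0$ for all $t\in[0,T]$. Differentiating this condition in time shows that $\cA_0\cN\subset\cN$.

Suppose that $\cN\ne\{0\}$. Then its complexification contains an eigenvector $(\eta,\psi)\neq0$ of $\cA_0$:
\begin{equation}\label{eq:eig}
G_0\psi=\lambda\eta,\qquad \kappa\eta_{xx}-g\eta=\lambda\psi,\qquad \chi\tilde G\psi=0 .
\end{equation}
We claim that $\psi$ is constant. Let $\varphi$ be its potential in $D_{0,\beta}$. If $\lambda=0$, then $\int|\nabla\varphi|^2=\int\bar\psi\,G_0\psi=0$, and the claim holds.

If $\lambda\ne0$, the second equation gives $\Pi_0\psi=0$, so $\tilde G\psi=G_0\psi$. Let $I$ be an open interval on which $\chi\ne0$. On $I$ we get successively $G_0\psi=0$, $\eta=0$ and $\psi_x=0$. Thus, for some constant $c$, the harmonic function $\varphi-c$ has zero Dirichlet and Neumann data on $I\times\{0\}$. Its extension by zero across this segment is harmonic. By analyticity $\varphi=c$ on the connected set $D_{0,\beta}$, which proves the claim.

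Since $\psi$ is constant, $\tilde G\psi=\psi$, and the third equation in \eqref{eq:eig} gives $\psi=0$. The second then gives $\eta=0$, a contradiction.
\end{proof}

\subsection{A two-point problem}

\begin{proposition}\label{prop:BVP}
Let $\sigma\in\R$, and let the coefficients of $\cA$ be $\delta$-small, with $\delta$ small enough depending on $\sigma$. For all $u_0,u_f\in X^\sigma$ and $f_1,f_2\in L^1(0,T;X^\sigma)$, the problem
\begin{equation}\label{eq:BVP}
u_t=\cA u+\cB v+f_1,\qquad v_t=\cA v+f_2,\qquad u(0)=u_0,\qquad u(T)=u_f
\end{equation}
has a unique solution $(u,v)\in C([0,T];X^\sigma)^2$, and
\begin{equation}\label{eq:BVPest}
\sup_t\big(\|u\|_\sigma+\|v\|_\sigma\big)\le C\big(\|u_0\|_\sigma+\|u_f\|_\sigma+\|f_1\|_{L^1X^\sigma}+\|f_2\|_{L^1X^\sigma}\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:energy}, the first three conditions determine $(u,v)$ in terms of $v(0)$. By Duhamel's formula, the fourth reads
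\[
\Gamma v(0)=S(T)^{-1}u_f-u_0-\int_0^TS(t)^{-1}\Big(f_1(t)+\cB\int_0^tS(t,\tau)f_2(\tau)\di\tau\Big)\di t .
\]
By Lemmas~\ref{lem:gram} and \ref{lem:UC}, $\Gamma$ is invertible on $X^\sigma$ for small $\delta$, with $\|\Gamma^{-1}\|\le2\|\Gamma_0^{-1}\|$. The estimate follows from \eqref{eq:energy}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $s'=s-3/2\ge15/2$. We use Propositions~\ref{prop:para} and \ref{prop:BVP} at the two levels $s$ and $s'$. Put $u_0=\Theta(U_0)$ and $u_f=\Theta(U_f)$; their norms in $X^s$ are at most $C\epsilon_0$. Below, $\rho>0$ is small, and $C$ depends neither on $\rho$ nor on $\epsilon_0$.

Let $\cK$ be the set of pairs $(u,P)\in C([0,T];X^{s'}\times H^{s'})$ such that, for all $t,t'$,
\[
\|u(t)\|_s+\|P(t)\|_{H^s}\le\rho,\qquad \|u(t)-u(t')\|_{s'}\le\rho|t-t'| .
\]
By weak lower semicontinuity of the norms, $\cK$ is closed in $C([0,T];X^{s'}\times H^{s'})$. It is therefore complete for the distance $d$ of that space.

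\medskip

\emph{Step 1: a map from $\cK$ to itself.} Let $(u,P)\in\cK$. The coefficients $V$ and $a$ are smooth functions of $u\in X^{s'}$ with values in $H^4$, so those of $\cA[u]$ are $C\rho$-small. The source $\cR(u,P)$ is continuous in $X^{s'}$ and bounded by $C\rho^2$ in $X^s$. Hence it is weakly continuous in $X^s$, and belongs to $L^\infty(0,T;X^s)$. Let $(\hat u,v)\in C([0,T];X^s)^2$ solve \eqref{eq:BVP} with
\[
\cA=\cA[u],\qquad f_1=\cR(u,P),\qquad f_2=0,
\]
and define $\hat P$ by $(0,\hat P)=\cB v$. By \eqref{eq:BVPest} and the equation for $\hat u$,
\[
\sup_t\big(\|\hat u\|_s+\|v\|_s+\|\hat P\|_{H^s}+\|\hat u_t\|_{s'}\big)\le C(\epsilon_0+\rho^2).
\]
We take $\epsilon_0=\rho^2$ and $\rho$ so small that the right-hand side is at most $\rho$. Then $(u,P)\mapsto(\hat u,\hat P)$ maps $\cK$ to itself.

\medskip

\emph{Step 2: contraction.} Let $(u',P')\in\cK$ be at distance $d$ from $(u,P)$, and let $\hat u',v',\hat P'$ be associated with it. The pair $(\hat u-\hat u',v-v')$ solves \eqref{eq:BVP} with $\cA=\cA[u]$, with zero data at $t=0$ and $t=T$, and with
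\[
f_1=(\cA[u]-\cA[u'])\hat u'+\cR(u,P)-\cR(u',P'),\qquad f_2=(\cA[u]-\cA[u'])v' .
\]
By (P1), and because $\mathrm d\cR(0)=0$,
\begin{equation}\label{eq:Lip}
\begin{aligned}
\|(\cA[u]-\cA[u'])w\|_{s'}&\le C\|u-u'\|_{s'}\|w\|_s,\\
\|\cR(u,P)-\cR(u',P')\|_{s'}&\le C\rho\,\big(\|u-u'\|_{s'}+\|P-P'\|_{H^{s'}}\big).
\end{aligned}
\end{equation}
So $f_1$ and $f_2$ are bounded by $C\rho d$ in $X^{s'}$. By \eqref{eq:BVPest} at the level $s'$, the distance between $(\hat u,\hat P)$ and $(\hat u',\hat P')$ is at most $C\rho d$. For small $\rho$ the map is a contraction.

Its fixed point $(u,P)=(\hat u,\hat P)$ belongs to $C([0,T];X^s\times H^s)$, as every image does. It solves \eqref{eq:para}, with $u(0)=u_0$, $u(T)=u_f$ and $\supp P(t,\cdot)\subset\supp\chi\subset\Omega$. By Proposition~\ref{prop:para}, $U=\Theta^{-1}(u)\in C([0,T];X^s)$ solves \eqref{eq:WW} and joins $U_0$ to $U_f$.

\medskip

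\emph{Step 3: uniqueness.} Let $U'\in C([0,T];X^s)$ solve \eqref{eq:WW} with the same pressure and the same initial datum. Let $[0,t_0]$ be the largest initial interval on which $U'=U$, and suppose that $t_0<T$. On a short interval $[t_0,t_0+\tau]$, the function $u'=\Theta(U')$ is defined, has norm at most $2\rho$ in $X^s$, and solves \eqref{eq:para}. The difference $w=u-u'$ vanishes at $t_0$, and $\|w_t-\cA[u]w\|_{s'}\le C\|w\|_{s'}$ by \eqref{eq:Lip}. Lemma~\ref{lem:energy} gives $\sup\|w\|_{s'}\le C\tau\sup\|w\|_{s'}$ on this interval. For small $\tau$ this forces $w=0$, which contradicts the choice of $t_0$. \qed

\section{The case with constant vorticity}\label{sec:vort}

We prove Theorem~\ref{thm:vort}. The added term \eqref{eq:vort} is regular in $X^{\sigma-3/2}$. By (P1), (P2), (P4) and Proposition~\ref{prop:DN},
\[
\eta\eta_x\equiv_{\sigma+1/2}T_\eta\eta_x,\qquad
\eta\psi_x-T_B(\eta\eta_x)\equiv_\sigma T_\eta\omega_x,\qquad
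\partial_x^{-1}G(\eta,0)\psi\equiv_\sigma\partial_x^{-1}G_0\omega .
\]
Hence Proposition~\ref{prop:para} holds after two changes in $\cA[u]$: the coefficient $V$ becomes $V-\gamma\eta$, and $\diag(0,\gamma\partial_x^{-1}G_0)$ is added to $\cZ$. With these changes $\cA_0$ is again the linearization at rest. Lemmas~\ref{lem:energy} and \ref{lem:gram} use only that $\cZ$ is a fixed operator of order $0$.

In Lemma~\ref{lem:UC}, the form \eqref{eq:form} is still conserved, since $\int\tilde G\psi\,\partial_x^{-1}G_0\psi=0$. The second equation in \eqref{eq:eig} gains the term $\gamma\partial_x^{-1}G_0\psi$. This term has zero mean, its derivative vanishes wherever $G_0\psi$ does, and it is zero for constant $\psi$. So the proof of that lemma is unchanged. Proposition~\ref{prop:BVP} and Sec.~\ref{sec:proof} then apply as they stand. \qed

\appendix

\section{Paraproducts}\label{sec:app}

We need only elementary cases of Bony's calculus \cite{Bony}. For $u=\sum u_ke^{\ii kx}$, let $\|u\|_{H^m}^2=\sum\langle k\rangle^{2m}|u_k|^2$. Define
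\[
T_au=\sum_{|j|<|k|/2}a_ju_k\,e^{\ii(j+k)x},\qquad R(a,u)=au-T_au-T_ua .
\]
In this sum $j+k$ is non-zero, has the sign of $k$, and is comparable to $k$. Hence $T_a$ commutes with $\Pi_+$ and with $\operatorname{sgn}D$, and $T_a\Pi_0=\Pi_0T_a=0$. Also $T_1=1-\Pi_0$ and $[\partial_x,T_a]=T_{a_x}$, and $T_au$ is real when $a$ and $u$ are real.

\begin{lemma}
The following rules hold.
\begin{itemize}
\item[(P1)] $T_a$ has order $0$ and size $\|a\|_{H^1}$.
\item[(P2)] $T_aT_b-T_{ab}$ has order $-2$ and size $\|a\|_{H^3}\|b\|_{H^3}$.
\item[(P3)] For $\mu\in\R$, $|D|^\mu T_a-(T_a+\mu T_{a_x}\partial_x^{-1})|D|^\mu$ has order $\mu-2$ and size $\|a\|_{H^3}$.
\item[(P4)] $\|R(a,u)\|_{H^{m+2}}\le C\|a\|_{H^3}\|u\|_{H^m}$ for $m\ge-2$. The same bound holds for $(a-T_a)u$ if $-2\le m\le0$. If $a$ is smooth, $a-T_a$ has order $-m$ for every $m$.
\item[(P5)] If $\Phi\in C^\infty(\R)$ and $m\ge5$, the map $p\mapsto\Phi(p)-T_{\Phi'(p)}p$ is $C^\infty$ from $H^m(\T;\R)$ to $H^{m+2}$.
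\item[(P6)] Let $A_1,A_2$ be products of paraproducts and of multipliers $|D|^\mu$, $\partial_x$, of total degrees $m_1,m_2$. Then $[A_1,A_2]$ has order $m_1+m_2-1$, and its size is the product of the $H^3$ norms of all the coefficients.
\end{itemize}
\end{lemma}

\begin{proof}
For (P1)--(P4) we use Young's inequality $\ell^1*\ell^2\subset\ell^2$ and the bound $\sum\langle j\rangle^n|a_j|\le C\|a\|_{H^{n+1}}$. These give (P1) at once.

For (P2), consider the term $a_lb_ju_k$. Whenever it occurs in $T_aT_bu$ or in $T_{ab}u$, its frequency is comparable to $k$. It occurs in both if $|l|+|j|<|k|/4$. So in the difference we have $\langle k\rangle^2\le C\langle l\rangle^2\langle j\rangle^2$.

For (P3), use $\big||j+k|^\mu-|k|^\mu(1+\mu j/k)\big|\le Cj^2|k|^{\mu-2}$ for $|j|<|k|/2$.

For (P4), the terms $a_ju_k$ of $(a-T_a)u$ satisfy $|k|\le2|j|$, and those of $R(a,u)$ also satisfy $|j|\le2|k|$. In the stated ranges of $m$ this gives $\langle j+k\rangle^{m+2}\le C\langle j\rangle^2\langle k\rangle^m$. If $a$ is smooth, any power of $\langle j\rangle$ can be absorbed.

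For (P5), put $a=\Phi'(p)$, which depends smoothly on $p$ in $H^m$. It suffices to show that $\partial_x^4(\Phi(p)-T_ap)$ depends smoothly on $p$ in $H^{m-2}$. This derivative equals
\[
(a-T_a)\partial_x^4p+4(a_x-T_{a_x})\partial_x^3p+\Psi(p,p_x,p_{xx})-\sum_{n=2}^4\binom4nT_{\partial_x^na}\partial_x^{4-n}p,
\]
with $\Psi$ smooth. For the first two terms, write $(c-T_c)w=T_wc+R(c,w)$ and use (P1) and (P4). The third is a smooth function of elements of $H^{m-2}$. The sum is covered by (P1).

Finally, by (P1)--(P3) and $[\partial_x,T_a]=T_{a_x}$, exchanging two adjacent factors in such a product produces an error one order lower, of the stated size. This proves (P6).
\end{proof}

\end{document}
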